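\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\R{\mathbb{R}}
\def\T{\mathbb{T}}\def\Z{\mathbb{Z}}\def\Lb{\mathbb{L}}
\def\Ac{\mathcal{A}}\def\Lc{\mathcal{L}}\def\Mc{\mathcal{M}}
\def\Pc{\mathcal{P}}\def\Rc{\mathcal{R}}\def\Wc{\mathcal{W}}\def\Zc{\mathcal{Z}}
\def\dd{\mathbf{d}}\def\xx{\mathbf{x}}\def\eps{\varepsilon}
\def\Var{\mathrm{Var}_{\ell}}\def\Leb{\mathrm{Leb}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\bb}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{The rate of convergence in mean field control\\ with singular and impulse controls}
\author{Claude}
\date{Autonomous unpublished manuscript}

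\begin{document}
\maketitle

\begin{abstract}
A planner steers $N$ interacting diffusions on the $d$-dimensional torus by controls of finite variation, and pays proportional or fixed costs for them. The drift and the other costs are Lipschitz functions of the empirical measure for the $1$-Wasserstein distance. They need not be convex or smooth. We prove that the value converges to that of the mean field problem at the rate $N^{-1/d}$ if $d\ge3$ and $N^{-1/2}$ if $d=1$. Both rates are optimal. If $d=2$, we obtain $N^{-1/2}\log N$, which is optimal up to a factor $\sqrt{\log N}$. The noise is additive and may be degenerate: these rates hold as soon as its rank is at least $\min(d,2)$. The proof combines duality with a chaining argument in which the speed of the controls never appears.
\end{abstract}

\noindent\textbf{MSC Classification (2020)}: 93E20, 49N80, 49N25, 60K35.

\section{Introduction}

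We study the large population limit of singular and impulse control problems. A planner observes $N$ particles on the torus,
$$
X^i_t=x^i+\int_0^t b_s(X^i_s,\mu^N_s)ds+\sigma W^i_t+\xi^i_t,\qquad \mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_t},
$$
driven by independent Brownian motions, and chooses processes $\xi^i$ of finite variation so as to minimize
$$
\E\Big[\frac1N\sum_{i=1}^N\Var(\xi^i)+\int_0^TF_t(\mu^N_t)dt+G(\mu^N_T)\Big].
$$
The price $\Var(\xi)$ can be the total variation of $\xi$, a linear cost for monotone controls, or a sum of fixed and proportional costs over the jumps. The question is how far the value $V^N$ lies from the value $U$ of the mean field problem, in which $\mu^N_t$ is replaced by the law of a single particle.

Mean field problems of this kind arise in irreversible investment and in harvesting, and are studied e.g.\ in \cite{ACF,CNS,DH,GPW}. A bound on $V^N-U$ is what ties them to finite populations, and we know of no such bound for general data. The available approximation results concern Nash equilibria \cite{CGL} or explicitly solvable models \cite{CF}. For the neighbouring problems with stopping, convergence is proved without a rate in \cite{CJS,TTZ}.

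Much more is known for regular controls. Convergence is established in \cite{DPT,La} and an algebraic rate in \cite{CDJS}; see \cite{CDJM} for degenerate noise. Daudin, Delarue and Jackson \cite{DDJ} asked whether, for Wasserstein-Lipschitz data, the error is that of an empirical measure, namely $N^{-1/d}$ when $d\ge3$. Munoz \cite{Mu} proved this for uniformly convex Hamiltonians and non-degenerate noise. His work is the closest to ours. The difficult inequality is the lower bound on $V^N$, because the planner can correlate the particles at will. From each realization of the particle system, Munoz builds a mean field flow which tracks $\mu^N$, and estimates the tracking error by Gronwall's Lemma. The constant depends on a bound on the velocities, which is available for optimal controls in his setting.

Singular controls obey no such bound. Imposing one and then relaxing it destroys the estimate, and fixed costs cannot be treated in that way at all.

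We prove instead that a good mean field control exists, without constructing it. By the minimax theorem, it suffices to compare the realized cost of the particles with the value of a one-particle problem, simultaneously for a large family of such problems. For the problem with data $\theta$, the difference has the form $K^\theta+M^\theta$. Here $M^\theta$ is a martingale term, and $K^\theta\ge0$ is the accumulated defect in the face-lifting inequality, which says that an intervention cannot lower the value by more than its price. Our main observation, Proposition \ref{prop:link}, is that the fluctuations of $M^\theta-M^{\theta'}$ are governed by a weak distance between $\theta$ and $\theta'$ and by $K^\theta+K^{\theta'}$. When these estimates are chained, the defects are absorbed by the term $K^\theta$, which has the favourable sign.

Several ingredients come from elsewhere. Bouchard, Elie and Moreau \cite{BEM} obtain estimates that are uniform in a singular control, for constrained BSDEs, by keeping the control in the dynamics and by using the face-lifting inequality at every date. We use both devices. Arguing realization by realization, and the Fourier estimate of the noise, are as in \cite{Mu}; the latter goes back to \cite{BL}. Proposition \ref{prop:link} is an exponential relative of the a priori estimates for reflected BSDEs \cite{EKPPQ}. Chaining is classical \cite{Du}, and the use of a signed term to absorb fluctuations is familiar in statistics, see e.g.\ \cite{LRS}.

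Section \ref{sec:main} contains the assumptions and the statements. Section \ref{sec:dual} is the core of the proof. It treats controls that act on a time grid, with constants independent of the grid. Section \ref{sec:cont} returns to continuous time and proves optimality. Section \ref{sec:ext} describes variations and what remains open.

\medskip
\noindent{\bf Notations:} Functions on $\T^d=\R^d/\Z^d$ are identified with periodic functions. Processes are $\R^d$-valued, and their laws and empirical measures are taken modulo $\Z^d$. The set $\Pc$ of probability measures on $\T^d$ carries the $1$-Wasserstein distance $\Wc$, and $\Leb$ is the uniform measure. A \emph{flow} is a Borel map $\nu:[0,T]\to\Pc$. We set
$$
\|\nu-\nu'\|:=\int_0^T\Wc(\nu_t,\nu'_t)dt,\qquad \dd(\nu,\nu'):=\|\nu-\nu'\|+\Wc(\nu_T,\nu'_T),
$$
as well as $\br{g,m}:=\int g\,dm$ and $\bb{f,\nu}:=\int_0^T\br{f_t,\nu_t}dt$. Let $\Lb_0$ be the set of $1$-Lipschitz functions $g$ on $\T^d$ with $\br{g,\Leb}=0$, and $\Lb$ the set of Borel functions $f$ on $[0,T]\times\T^d$ with $f_t\in\Lb_0$ for all $t$. By Kantorovich duality and the separability of $\Lb_0$, we have $\|\nu-\nu'\|=\sup_{f\in\Lb}\bb{f,\nu-\nu'}$. Convolution in $x$ with the centered Gaussian law of covariance $\eps^2I_d$ is denoted by $H_\eps$.

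\section{Main convergence results}\label{sec:main}

We fix $T>0$, $L\ge1$ and a non-zero $d\times d$ matrix $\sigma$. The Borel maps $b:[0,T]\times\T^d\times\Pc\to\R^d$, $F:[0,T]\times\Pc\to\R$ and $G:\Pc\to\R$ are bounded by $L$, and $L$-Lipschitz in the variables $x$ and $m$. For a flow $\mu$, we write
$$
\Gamma(\mu):=\int_0^TF_t(\mu_t)dt+G(\mu_T).
$$

The singular control is priced by a lower-semicontinuous map $\ell:\R^d\to[0,\infty]$ such that
\begin{equation}\label{ass:ell}
\ell(0)=0,\qquad \ell(y+y')\le\ell(y)+\ell(y'),\qquad |y|\le L\,\ell(y).
\end{equation}
For a c\`adl\`ag path $\xi$, with the convention $\xi_{0-}=0$, we set
$$
\Var(\xi):=\sup_{0=s_0<\dots<s_n=T}\Big\{\ell(\xi_0)+\sum_{k=1}^n\ell(\xi_{s_k}-\xi_{s_{k-1}})\Big\}.
$$
Rational multiples of $T$ suffice in the supremum, so $\Var$ is measurable.

We also allow for a regular control. It is priced by a map $\Lambda:\T^d\times\R^d\to[0,\infty]$, convex and lower-semicontinuous in its second variable, such that
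\begin{equation}\label{ass:Lambda}
\begin{gathered}
\Lambda(x,0)=0,\qquad |\alpha|\le L(1+\Lambda(x,\alpha)),\\
\Lambda(x',\alpha)\le\Lambda(x,\alpha)+L|x-x'|(1+\Lambda(x,\alpha)).
\end{gathered}
\end{equation}

\begin{remark}
Either control can be switched off by making its price infinite outside $0$. The choice $\ell=|\cdot|$ gives the total variation. A linear form with positive coefficients on $\R^d_+$, extended by $+\infty$, gives the monotone follower problem. The choice $\ell(y)=c_0+c_1|y|$ for $y\ne0$, with $c_0,c_1>0$, gives impulse control. A positively homogeneous $\Lambda(x,\cdot)$ gives singular control with a state-dependent price, the value being defined through absolutely continuous controls as in \cite{DH}.
\end{remark}

A \emph{control} is a pair $\zeta=(\alpha,\xi)$, in which $\alpha$ is progressively measurable, $\xi$ is c\`adl\`ag and adapted, and $\E[\int_0^T\Lambda(0,\alpha_t)dt+\Var(\xi)]<\infty$. Its displacement is $\Xi_t:=\int_0^t\alpha_sds+\xi_t$. The filtered probability space is part of the control, so that randomization is allowed.

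Let $\xx\in(\T^d)^N$. A \emph{particle control} $\zeta$ consists of $N$ controls $(\alpha^i,\xi^i)$ on a filtered space carrying an $Nd$-dimensional Brownian motion $(W^1,\dots,W^N)$. Its state and its cost are
\begin{gather}
X^i_t=x^i+\int_0^tb_s(X^i_s,\mu^N_s)ds+\sigma W^i_t+\Xi^i_t,\qquad \mu^N_t:=\frac1N\sum_{i=1}^N\delta_{X^i_t},\label{eq:particles}\\
J^N(\zeta):=\E\Big[\frac1N\sum_{i=1}^N\Big(\int_0^T\Lambda(X^i_t,\alpha^i_t)dt+\Var(\xi^i)\Big)+\Gamma(\mu^N)\Big].\nonumber
\end{gather}
Set $m_\xx:=\frac1N\sum_i\delta_{x^i}$. A \emph{mean field control} is a control $\zeta$ on a filtered space carrying a $d$-dimensional Brownian motion $W$ and an $\mathcal F_0$-measurable variable $X_{0-}$ with law $m_\xx$. Its state and its cost are
\begin{gather}
X_t=X_{0-}+\int_0^tb_s(X_s,m^\zeta_s)ds+\sigma W_t+\Xi_t,\qquad m^\zeta_t:=\mathrm{Law}(X_t),\label{eq:MV}\\
J(\zeta):=\E\Big[\int_0^T\Lambda(X_t,\alpha_t)dt+\Var(\xi)\Big]+\Gamma(m^\zeta).\nonumber
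\end{gather}
Both equations are well posed by Picard iteration. The values are $V^N(\xx):=\inf J^N$ and $U(m_\xx):=\inf J$.

Finally, we define
$$
p:=\max\Big(d,\ d+1-\frac{\operatorname{rank}\sigma}2\Big),\qquad
r_N:=\begin{cases}N^{-1/2}&\text{if }p<2,\\ N^{-1/2}\log(1+N)&\text{if }p=2,\\ N^{-1/p}&\text{if }p>2.\end{cases}
$$
Thus $p=d$ whenever $\operatorname{rank}\sigma\ge2$, and $r_N=N^{-1/2}$ when $d=1$. Throughout, $C$ and the constants in $O(\cdot)$ depend only on $(d,T,\sigma,L)$. The value of $C$ may differ between occurrences.

\begin{theorem}\label{thm:main}
Let $N\ge1$ and $\xx\in(\T^d)^N$.
\begin{enumerate}[{\rm (a)}]
\item We have $|V^N(\xx)-U(m_\xx)|\le Cr_N$.
\item If a particle control has cost at most $V^N(\xx)+\eps$, then its empirical flow satisfies
$$
\E\Big[\inf_{\zeta}\big\{J(\zeta)-U(m_\xx)+\dd(m^\zeta,\mu^N)\big\}\Big]\le\eps+Cr_N,
$$
where the infimum runs over mean field controls.
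\end{enumerate}
\end{theorem}

Assertion (b) says that nearly optimal particle systems stay close to nearly optimal mean field flows. It does not require a unique optimizer. The next result shows that (a) is optimal when $d=1$, and when $d\ge3$ and $\operatorname{rank}\sigma\ge2$.

\begin{proposition}\label{prop:sharp}
Let $b=0$, $F=0$, $\xx=(0,\dots,0)$, and switch off the regular control. Let $\bar m\in\Pc$ be the law of $\sigma W_T$. There is $c_\circ>0$, independent of $N$, such that:
\begin{enumerate}[{\rm (a)}]
\item If $\ell=|\cdot|$ and $G=2\Wc(\cdot,\Leb)$, then $V^N(\xx)-U(m_\xx)\ge c_\circ N^{-1/d}$.
\item If $\sigma$ is invertible, $\ell$ is any map satisfying \eqref{ass:ell}, and $G=L^{-1}\Wc(\cdot,\bar m)$, then $V^N(\xx)-U(m_\xx)$ is at least $c_\circ N^{-1/2}$ for $d=1$, $c_\circ N^{-1/2}\sqrt{\log N}$ for $d=2$, and $c_\circ N^{-1/d}$ for $d\ge3$.
\end{enumerate}
\end{proposition}

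In dimension one, singular control therefore behaves differently from control with a quadratic cost, for which the optimal exponent is $4/7$, see \cite{Mu}.

To organize the proof, we introduce
$$
\Phi(\mu):=\inf_\zeta\big\{J(\zeta)+\dd(m^\zeta,\mu)\big\}.
$$
This function of the flow $\mu$ is $1$-Lipschitz for $\dd$, and $\Phi\ge U(m_\xx)$. Proposition \ref{prop:lower} states that $\E[\Phi(\mu^N)]\le J^N+Cr_N$ for every particle control. Proposition \ref{prop:upper} states that $V^N(\xx)\le U(m_\xx)+Cr_N$. Together they give both parts of Theorem \ref{thm:main}. Proposition \ref{prop:sharp} is proved in Section \ref{sec:sharp}.

\section{Estimates via one-particle dual problems}\label{sec:dual}

In this section the controls act at finitely many dates. Dynamic programming is then elementary, and the whole difficulty is to keep the constants independent of the number of dates.

\subsection{Control on a time grid}

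Fix an integer $n\ge T$, and set $h:=T/n$ and $t_k:=kh$. For $k<n$, let $\mathsf A_k$ be the set of \emph{actions} $a=(y,\alpha)\in\R^d\times\R^d$ such that $\ell(y)+\Lambda(0,\alpha)<\infty$ and $|\alpha|\le h^{-1/2}$. In $\mathsf A_n$, we require in addition that $\alpha=0$. We set
$$
\gamma(a):=y+h\alpha,\qquad c(x,a):=\ell(y)+h\Lambda(x+y,\alpha),\qquad \lambda(a):=h+\min_xc(x,a).
$$
By \eqref{ass:ell}, \eqref{ass:Lambda} and the boundedness of the torus,
\begin{equation}\label{eq:grid}
c\ge0,\quad c(\cdot,0)=0,\quad |\gamma(a)|\le C\lambda(a),\quad |c(x,a)-c(x',a)|\le C\lambda(a)|x-x'|.
\end{equation}

A \emph{grid control} is a sequence $(a_k)_{0\le k\le n}$ of $\mathcal F_{t_k}$-measurable $\mathsf A_k$-valued variables whose \emph{effort} $\Lc:=\sum_k\lambda(a_k)$ is integrable. Its displacement is $\Xi_t:=\sum_{t_k\le t}\gamma(a_k)$ and its price is $\sum_kc(X_{t_k-},a_k)$. Using these displacements and prices in Section \ref{sec:main}, we obtain functionals $J^N_h$, $J_h$ and $\Phi_h$. The rest of this section proves the following.

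\begin{proposition}\label{prop:grid}
For every grid control of the particles, $\E[\Phi_h(\mu^N)]\le J^N_h+Cr_N$.
\end{proposition}

We fix such a control $(a^i_k)$. Let $\bar I$ be its price and $\bar\Lc$ its effort, both averaged over the particles, so that $J^N_h=\E[\bar I+\Gamma(\mu^N)]$. The null control shows that
\begin{equation}\label{eq:B}
\Phi_h\le\Gamma+B,\qquad B:=(2L+\sqrt d)(T+1).
\end{equation}
Since $\bar I\ge\bar\Lc-2T$, we have $\Phi_h(\mu^N)\le\bar I+\Gamma(\mu^N)$ outside the event
$$
\Omega_0:=\{\bar\Lc\le B+2T\}.
$$

\subsection{The dual formulation}

Given a flow $\nu$, consider the \emph{frozen} equation
\begin{equation}\label{eq:frozen}
X_t=X_{0-}+\int_0^tb_s(X_s,\nu_s)ds+\sigma W_t+\Xi_t.
\end{equation}
Let $X$ and $X'$ be solutions for the flows $\nu$ and $\nu'$, with the same $(W,\Xi)$. The noise and the control cancel in the difference, and Gronwall's Lemma gives the pathwise bound
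\begin{equation}\label{eq:gronwall}
\sup_{t\le T}|X_t-X'_t|\le C\big(|X_{0-}-X'_{0-}|+\|\nu-\nu'\|\big).
\end{equation}
The same holds from a later starting date.

Let $\theta=(\nu,f,g)$, where $f$ and $g$ are multiples of elements of $\Lb$ and $\Lb_0$. Starting from $v^\theta_n:=g$, we define backward
\begin{align*}
u^\theta_k(x)&:=\inf_{a\in\mathsf A_k}\big\{c(x,a)+v^\theta_k(x+\gamma(a))\big\},&&k\le n,\\
v^\theta_k(x)&:=\E\Big[\int_{t_k}^{t_{k+1}}f_s(X^{k,x}_s)ds+u^\theta_{k+1}(X^{k,x}_{t_{k+1}})\Big],&&k<n,
\end{align*}
where $X^{k,x}$ solves the uncontrolled frozen equation from $x$ at time $t_k$. Thus $u^\theta_k$ is the face-lift of $v^\theta_k$. Along the solution of \eqref{eq:frozen} for a grid control, we set
\begin{align*}
\kappa_k&:=c(X_{t_k-},a_k)+v^\theta_k(X_{t_k})-u^\theta_k(X_{t_k-}),\\
\chi_k&:=\int_{t_k}^{t_{k+1}}f_s(X_s)ds+u^\theta_{k+1}(X_{t_{k+1}-})-v^\theta_k(X_{t_k}).
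\end{align*}
Then $\kappa_k\ge0$, $\E[\chi_k|\mathcal F_{t_k}]=0$, and
\begin{equation}\label{eq:decomp}
\sum_{k\le n}c(X_{t_k-},a_k)+\int_0^Tf_s(X_s)ds+g(X_T)=u^\theta_0(X_{0-})+\sum_{k\le n}\kappa_k+\sum_{k<n}\chi_k.
\end{equation}

Only actions with $\lambda(a)\le h+2\sup|v^\theta_k|$ matter in the face-lift. By \eqref{eq:grid} and backward induction, $u^\theta_k$ is therefore the infimum of an equi-Lipschitz family. For each $\eps>0$, there is then a Borel feedback with finitely many values for which $\kappa_k\le\eps$. It follows that $u^\theta_k(x)$ and $v^\theta_k(x)$ are the least expected costs to go from $x$, just before and just after the action at $t_k$.

\begin{proposition}\label{prop:dual}
There is $A\ge1$, depending only on $(d,T,\sigma,L)$, such that for all flows $\mu$ and $\nu$
$$
\Phi_h(\mu)\le\Gamma(\mu)+A\|\mu-\nu\|+\sup_{f\in A\Lb,\ g\in A\Lb_0}\Big\{\br{u_0^{(\nu,f,g)},m_\xx}-\bb{f,\mu}-\br{g,\mu_T}\Big\}.
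$$
\end{proposition}

\begin{proof}
1. Use a grid control in \eqref{eq:frozen}, with $X_{0-}$ of law $m_\xx$. Let $I$ be its expected price and $m$ the flow of the laws of $X$. We denote by $\mathcal S$ the set of all pairs $(I,m)$ obtained in this way. We claim that, for a suitable $A$,
\begin{equation}\label{eq:unfreeze}
\Phi_h(\mu)\le\Gamma(\mu)+A\|\mu-\nu\|+I+A\,\dd(m,\mu)\qquad\text{for all }(I,m)\in\mathcal S.
\end{equation}
If $I>B$, this follows from \eqref{eq:B}. Otherwise $\E[\Lc]\le B+2T$. Let $\tilde X$ solve \eqref{eq:MV} with the same $(X_{0-},W,\Xi)$. Then
$$
|\tilde X_t-X_t|\le L\int_0^t\big(|\tilde X_s-X_s|+\E|\tilde X_s-X_s|+\Wc(m_s,\nu_s)\big)ds,
$$
so that $\sup_t|\tilde X_t-X_t|\le C\|m-\nu\|$. By \eqref{eq:grid}, this control yields
$$
\Phi_h(\mu)\le I+\Gamma(\mu)+C\,\dd(m,\mu)+C\|m-\nu\|,
$$
and \eqref{eq:unfreeze} follows from the triangle inequality.

2. The set $\mathcal S$ is convex, since one can choose between two controls by tossing an independent coin at time $0$. Moreover,
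$$
I+A\,\dd(m,\mu)=\sup_{f\in A\Lb,\ g\in A\Lb_0}\big\{I+\bb{f,m-\mu}+\br{g,m_T-\mu_T}\big\}.
$$
The convex set $A\Lb\times A\Lb_0$ is compact for the weak topology of $L^2([0,T]\times\T^d)$ on the first factor and the uniform topology on the second. The expression in braces is affine in $(I,m)$ and in $(f,g)$. It is continuous in $(f,g)$, because $\bb{f,m-\mu}$ is the uniform limit on $A\Lb$ of the weakly continuous maps $\bb{H_\eps f,m-\mu}$. Under these conditions, Fan's minimax theorem \cite{Fan} allows us to exchange the infimum over $\mathcal S$ with the supremum. It remains to note that
$$
\inf_{\mathcal S}\big\{I+\bb{f,m}+\br{g,m_T}\big\}=\br{u^{(\nu,f,g)}_0,m_\xx}.\qedhere
$$
\end{proof}

From now on, $\Theta$ is the set of triples $(\nu,f,g)$ with $\nu$ a flow, $f\in A\Lb$ and $g\in A\Lb_0$.

\subsection{Stability of the dual values}

The set $\Lb$ is not totally bounded for the uniform norm, as its elements are only measurable in time. We need a weaker norm. Let $P_t\psi(x):=\E[\psi(x+\sigma W_t)]$. We call a Borel function $\phi$ on $[0,T]\times\T^d$ \emph{regular} if it is smooth in $x$ and bounded together with each of its $x$-derivatives. For such $\phi$, we set
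$$
w[\phi]_t:=\int_t^TP_{s-t}\phi_s\,ds,\qquad |w|_1:=\sup|w|+\sup|\nabla w|.
$$
The function $w=w[\phi]$ is smooth in $x$ and Lipschitz in $t$. Along \eqref{eq:frozen}, It\^o's formula and \eqref{eq:grid} give
\begin{align}
\int_{t_k}^{t_{k+1}}\phi_s(X_s)ds&=w_{t_k}(X_{t_k})-w_{t_{k+1}}(X_{t_{k+1}-})+\int_{t_k}^{t_{k+1}}\nabla w_s(X_s)\cdot\sigma dW_s+O(h|w|_1),\label{eq:ito}\\
|w_{t_k}(X_{t_k})&-w_{t_k}(X_{t_k-})|\le C|w|_1\lambda(a_k).\label{eq:jump}
\end{align}
We define a seminorm on bounded Borel functions, and a pseudo-distance on $\Theta$, by
\begin{align*}
\|f\|_\sharp&:=\inf_{\phi\text{ regular}}\big\{\sup|f-\phi|+|w[\phi]|_1\big\},\\
\rho(\theta,\theta')&:=\|\nu-\nu'\|+\|f-f'\|_\sharp+\sup|g-g'|.
\end{align*}

\begin{lemma}\label{lem:stab}
For all $\theta,\theta'\in\Theta$, $k\le n$ and $x,x'\in\R^d$,
$$
|u^\theta_k(x)-u^{\theta'}_k(x')|+|v^\theta_k(x)-v^{\theta'}_k(x')|\le C\big(|x-x'|+\rho(\theta,\theta')\big).
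$$
\end{lemma}

\begin{proof}
The argument is the same for $u$ and $v$. Fix $\delta>|x-x'|+\rho(\theta,\theta')$, and a regular $\phi$ with $\sup|f-f'-\phi|+|w[\phi]|_1\le\delta$. Take a control which is $\eps$-optimal for $(\theta,x)$, with $\eps\le1$. Comparison with the null control shows that its effort satisfies $\E[\Lc]\le C$. Use the same sequence of actions for $(\theta',x')$. By \eqref{eq:gronwall}, the two states $X$ and $X'$ stay within $C\delta$ of each other. In view of \eqref{eq:grid}, the two expected costs differ by at most
$$
C\delta(1+\E[\Lc])+\Big|\E\int_{t_k}^T\phi_s(X_s)ds\Big|.
$$
Summing \eqref{eq:ito} and using \eqref{eq:jump} bounds the last term by $C\delta(1+\E[\Lc])$. We conclude by sending $\eps\to0$ and exchanging the two problems.
\end{proof}

\subsection{Fluctuations of the martingale terms}

We return to the particle control $(a^i_k)$. For a deterministic $\theta=(\nu,f,g)\in\Theta$, let $X^{\theta,i}$ solve \eqref{eq:frozen} from $x^i$, with the noise $W^i$ and the actions $(a^i_k)_k$. Let $\kappa^{\theta,i}_k$ and $\chi^{\theta,i}_k$ be the corresponding terms in \eqref{eq:decomp}, and set
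$$
K^\theta:=\frac1N\sum_{i,k}\kappa^{\theta,i}_k\ge0,\qquad M^\theta:=\frac1N\sum_{i,k}\chi^{\theta,i}_k.
$$

\begin{proposition}\label{prop:link}
Let $\theta,\theta'\in\Theta$ and $\delta>\rho(\theta,\theta')$. One can write $M^\theta-M^{\theta'}=D+R$ in such a way that:
\begin{enumerate}[{\rm (a)}]
\item $|K^\theta-K^{\theta'}+D|\le C\delta(1+\bar\Lc)$ a.s.
\item For all $0<\eta\le1/C$ and $z>0$, with probability at least $1-4e^{-z}$,
$$
|D|+|R|\le C\eta\big(K^\theta+K^{\theta'}+\delta(1+\bar\Lc)\big)+\frac{2\delta z}{N\eta}.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
1. Choose a regular $\phi$ such that $\sup|f-f'-\phi|+|w|_1\le\delta$, where $w:=w[\phi]$. We first consider one particle, omit its index, and mark by a prime the objects attached to $\theta'$. By \eqref{eq:gronwall}, $|X-X'|\le C\delta$. Set
\begin{align*}
Y^-_k&:=u_k(X_{t_k-})-u'_k(X'_{t_k-})-w_{t_k}(X_{t_k-}),\\
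Y_k&:=v_k(X_{t_k})-v'_k(X'_{t_k})-w_{t_k}(X_{t_k}),\\
R_k&:=\int_{t_k}^{t_{k+1}}\nabla w_s(X_s)\cdot\sigma dW_s,\qquad D_k:=\chi_k-\chi'_k-R_k.
\end{align*}
Lemma \ref{lem:stab} gives $|Y_k|+|Y^-_k|\le C\delta$. Since $f_s(X_s)-f'_s(X'_s)=\phi_s(X_s)+O(\delta)$, it follows from \eqref{eq:ito} that
\begin{equation}\label{eq:step1}
Y^-_{k+1}-Y_k=D_k+O(\delta h).
\end{equation}
In particular, $|D_k|\le C\delta$. The definition of $\kappa_k$, together with \eqref{eq:grid} and \eqref{eq:jump}, gives
\begin{equation}\label{eq:step2}
Y_k-Y^-_k=\kappa_k-\kappa'_k+O(\delta\lambda(a_k)).
\end{equation}
Let $D:=\frac1N\sum_{i,k}D^i_k$ and $R:=\frac1N\sum_{i,k}R^i_k$. Summing \eqref{eq:step1} and \eqref{eq:step2} over $k$, and averaging over the particles, proves (a).

2. Let $s:=\pm\eta/\delta$. All the variables $Y^i_k$ and $Y^i_k+D^i_k$ lie in an interval $[-C\delta,C\delta]$. If $\eta$ is small enough, $|sy|\le\frac12$ on this interval, and we can define the positive variable
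$$
\mathcal E:=\prod_{k<n}\prod_{i=1}^N\frac{1+s(Y^i_k+D^i_k)}{1+sY^i_k}.
$$
The variable $D^i_k$ is a function of $(X^{\theta,i}_{t_k},X^{\theta',i}_{t_k})$ and of the increments of $W^i$ on $[t_k,t_{k+1}]$. Given $\mathcal F_{t_k}$, the variables $(D^i_k)_i$ are therefore independent, and they are centered. Since $Y^i_k$ is $\mathcal F_{t_k}$-measurable, $\E[\mathcal E]=1$.

Set $\psi(y):=sy-\log(1+sy)$, so that
$$
\log\mathcal E=sND-\sum_{i}\sum_{k<n}\big[\psi(Y^i_k+D^i_k)-\psi(Y^i_k)\big].
$$
On the above interval, $|\psi|\le C\eta^2$ and $|\psi'|\le C\eta^2/\delta$. By \eqref{eq:step1} and \eqref{eq:step2},
$$
|Y_k+D_k-Y_{k+1}|\le\kappa_{k+1}+\kappa'_{k+1}+C\delta\lambda(a_{k+1}).
$$
Hence, for each particle,
\begin{align*}
\sum_{k<n}\big[\psi(Y_k+D_k)-\psi(Y_k)\big]&=\psi(Y_n)-\psi(Y_0)+\sum_{k<n}\big[\psi(Y_k+D_k)-\psi(Y_{k+1})\big]\\
&\le\frac{C\eta^2}\delta\Big(\sum_k(\kappa_k+\kappa'_k)+\delta(1+\Lc)\Big).
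\end{align*}
By Markov's inequality, $\log\mathcal E\le z$ with probability at least $1-e^{-z}$. On this event,
$$
\pm D\le C\eta\big(K^\theta+K^{\theta'}+\delta(1+\bar\Lc)\big)+\frac{\delta z}{N\eta}.
$$

3. The variable $NR$ is the terminal value of a continuous martingale whose quadratic variation is at most $CN\delta^2$. Markov's inequality for the stochastic exponential of $s$ times this martingale gives $\pm R\le C\eta\delta+\delta z/(N\eta)$ with probability at least $1-e^{-z}$. Intersecting the four events proves (b).
\end{proof}

\subsection{Nets for the dual parameters}

Proposition \ref{prop:dual} will be used with $\nu$ close to $\mu^N$. We first show that $\mu^N$ belongs to a small set of flows, whatever the control.

\begin{lemma}\label{lem:flow}
There exist a constant $C_0$, depending only on $(d,T,\sigma,L)$, and a random variable $\Zc>0$ with $\E[\Zc]\le Cr_N$, such that on $\Omega_0$
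$$
|\bb{f,\mu^N}|\le C_0(\|f\|_\sharp+\Zc)\qquad\text{for all }f\in\Lb.
$$
\end{lemma}

\begin{proof}
Write $b^i_s:=b_s(X^i_s,\mu^N_s)$. For each realization, we define a distribution $Z_t$ on $\T^d$ by
\begin{multline*}
\br{\psi,Z_t}:=\br{\psi,\mu^N_t}-\frac1N\sum_i\Big\{P_t\psi(x^i)+\int_0^t\nabla P_{t-s}\psi(X^i_s)\cdot b^i_sds\\
+\sum_{t_k\le t}\big[P_{t-t_k}\psi(X^i_{t_k})-P_{t-t_k}\psi(X^i_{t_k-})\big]\Big\}.
\end{multline*}
For fixed $t$ and smooth $\psi$, It\^o's formula identifies this with $\frac1N\sum_i\int_0^t\nabla P_{t-s}\psi(X^i_s)\cdot\sigma dW^i_s$. For $\psi(x)=e^{2\pi\mathrm iq\cdot x}$ with $q\in\Z^d$, we get
$$
\E|\br{\psi,Z_t}|^2=\frac1N\int_0^t4\pi^2|\sigma^\top q|^2e^{-4\pi^2|\sigma^\top q|^2(t-s)}ds\le\frac1N.
$$
With the notation of Lemma \ref{lem:fourier}, $\Zc:=r_N+\int_0^T|Z_t|_*dt$ thus satisfies $\E[\Zc]\le Cr_N$.

Let $\tilde\phi$ be regular and $w:=w[\tilde\phi]$. Taking $\psi=\tilde\phi_t$ and integrating in $t$, we obtain by Fubini's theorem
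\begin{multline}\label{eq:fubini}
\bb{\tilde\phi,\mu^N}=\int_0^T\br{\tilde\phi_t,Z_t}dt+\frac1N\sum_i\Big\{w_0(x^i)+\int_0^T\nabla w_s(X^i_s)\cdot b^i_sds\\
+\sum_k\big[w_{t_k}(X^i_{t_k})-w_{t_k}(X^i_{t_k-})\big]\Big\}.
\end{multline}
On $\Omega_0$, the average over $i$ is $O(|w|_1)$.

Now fix $f\in\Lb$, $\delta>\|f\|_\sharp$, and a regular $\phi$ with $\sup|f-\phi|+|w[\phi]|_1\le\delta$. The function $H_\delta\phi=H_\delta f+H_\delta(\phi-f)$ is $C$-Lipschitz in $x$, and $|f-H_\delta\phi|\le C\delta$. For $\tilde\phi:=H_{r_N}H_\delta\phi$, we therefore have
$$
|f-\tilde\phi|\le C(\delta+r_N),\qquad |w[\tilde\phi]|_1\le\delta,\qquad |\br{\tilde\phi_t,Z_t}|\le C|Z_t|_*.
$$
The result follows from \eqref{eq:fubini}.
\end{proof}

Set $\delta_j:=2^{-j}$. Let $\Mc_j$ be the set of flows $\nu$ such that
\begin{equation}\label{eq:Mj}
|\bb{f,\nu}|\le C_0(\|f\|_\sharp+\delta_j)\qquad\text{for all }f\in\Lb.
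\end{equation}
These sets are deterministic, decrease with $j$, and contain the constant flow $\Leb$.

\begin{lemma}\label{lem:nets}
For each $j\ge0$, the set $\Mc_j\times A\Lb\times A\Lb_0$ contains a $C\delta_j$-net $\Theta_j$ for $\rho$ which is a product of three finite sets and satisfies $\log|\Theta_j|\le C2^{pj}$. One can take $\Theta_0=\{(\Leb,0,0)\}$.
\end{lemma}

\begin{proof}
The last assertion holds because $\Theta$ has bounded diameter. For $A\Lb$ and $A\Lb_0$, we combine Lemmas \ref{lem:approx} and \ref{lem:entropy}. As for $\Mc_j$, we regard flows as linear functionals, with the seminorm given by the supremum over $\Lb$. Let $\nu\in\Mc_j$, $i\le j$ and $f\in\Lb$. Since $f-\Pi_if\in C\Lb$, Lemma \ref{lem:approx} and \eqref{eq:Mj} give $|\bb{f-\Pi_if,\nu}|\le C\delta_i$. As $\nu$ varies, the functionals $f\mapsto\bb{\Pi_if,\nu}$ span a space of dimension at most $\operatorname{rank}\Pi_i\le C2^{pi}$. Hence Lemma \ref{lem:entropy} applies again.
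\end{proof}

\subsection{Chaining}

Let $\eta_0\in(0,1)$ be a constant depending only on $(d,T,\sigma,L)$, to be fixed in the next proof. By \eqref{eq:B}, we may assume that $\eta_0^2N\ge1$. Let $j_N$ be the largest integer with $2^{pj_N}\le\eta_0^2N$, and set
$$
\Rc:=\mathbf 1_{\Omega_0}\max_{j\le j_N}\max_{\theta\in\Theta_j}(K^\theta+M^\theta)^-.
$$

\begin{proposition}\label{prop:chain}
If $\eta_0$ is small enough, then $\E[\Rc\wedge1]\le Cr_N$.
\end{proposition}

\begin{proof}
Until $\eta_0$ is fixed, the constants do not depend on it. Let $0\le z\le\eta_0^2N$. For $1\le j\le j_N$, set
$$
\eta_j:=\frac{2^{pj/2}+2^{-j/2}\sqrt z}{\sqrt N},\qquad \eps_j:=\delta_j\,\frac{2^{pj/2}+2^{j/2}\sqrt z}{\sqrt N},\qquad \bar\eps:=\sum_{j=1}^{j_N}\eps_j.
$$
Summing the geometric series, we find
\begin{equation}\label{eq:sums}
\sum_{j=1}^{j_N}\eta_j\le C\eta_0,\qquad \eta_j\delta_j\le\eps_j,\qquad \bar\eps\le C\big(r_N+\sqrt{z/N}\big).
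\end{equation}
Since $\Mc_j\subset\Mc_{j-1}$, each $\theta\in\Theta_j$ has a parent $\theta'\in\Theta_{j-1}$ with $\rho(\theta,\theta')<C\delta_j$. We apply Proposition \ref{prop:link} to each such pair, with $\eta=\eta_j$ and with $z_j:=\log|\Theta_j|+j+z$ in place of $z$. Note that $\delta_jz_j/(N\eta_j)\le C\eps_j$. The exceptional events have total probability at most $4\sum_{j\ge1}e^{-j-z}\le3e^{-z}$. We work on $\Omega_0$, outside these events.

Fix $j_*\le j_N$ and $\theta\in\Theta_{j_*}$. Let $\theta_j\in\Theta_j$, $j\le j_*$, be its ancestors, and write $K_j:=K^{\theta_j}$ and $M^{\theta_j}-M^{\theta_{j-1}}=D^{(j)}+R^{(j)}$. The two parts of Proposition \ref{prop:link} read
$$
K_{j-1}\le K_j+|D^{(j)}|+C\delta_j,\qquad |D^{(j)}|+|R^{(j)}|\le C\eta_j(K_j+K_{j-1})+C\eps_j.
$$
For $\eta_0$ small, they imply $K_{j-1}\le(1+C\eta_j)K_j+C(\delta_j+\eps_j)$. The product of the factors $1+C\eta_j$ is bounded by \eqref{eq:sums}, so that
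$$
K_{j-1}+K_j\le C(K^\theta+\delta_j+\bar\eps),\qquad 1\le j\le j_*.
$$
For $\theta_0=(\Leb,0,0)$, the value functions vanish by \eqref{eq:grid}, and thus $M^{\theta_0}=0$. Consequently,
$$
|M^\theta|\le\sum_{j=1}^{j_*}\big(|D^{(j)}|+|R^{(j)}|\big)\le C\sum_{j=1}^{j_*}\big(\eta_j(K^\theta+\delta_j+\bar\eps)+\eps_j\big)\le C\eta_0K^\theta+C\bar\eps.
$$
We now fix $\eta_0$ so that the coefficient of $K^\theta$ is at most $1$. Then $K^\theta+M^\theta\ge-C\bar\eps$. We have shown that
$$
\P\big[\Rc>C(r_N+\sqrt{z/N})\big]\le3e^{-z}\qquad\text{for }0\le z\le\eta_0^2N.
$$
Integrating gives $\E[\Rc\wedge1]\le C(r_N+N^{-1/2})+3e^{-\eta_0^2N}\le Cr_N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:grid}]
Since $\delta_{j_N}\le CN^{-1/p}\le Cr_N$, it suffices to show that
\begin{equation}\label{eq:pathwise}
\Phi_h(\mu^N)-\bar I-\Gamma(\mu^N)\le C\big(\Rc\wedge1+\Zc+\delta_{j_N}\big).
\end{equation}
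The left-hand side is at most $B$, and it is non-positive outside $\Omega_0$. We can thus fix a realization in $\Omega_0$ for which $\Rc\le1$ and $\Zc\le1$. Let $j\le j_N$ be the largest index such that $\delta_j\ge\Zc$. Then $\delta_j\le2\Zc+\delta_{j_N}$, and $\mu^N\in\Mc_j$ by Lemma \ref{lem:flow}. Choose $\nu$ in the first factor of $\Theta_j$ with $\|\mu^N-\nu\|\le C\delta_j$.

Let $(f,g)\in A\Lb\times A\Lb_0$, and take $\theta'=(\nu,f',g')\in\Theta_j$ within $C\delta_j$ of $(\nu,f,g)$. The path $X^i$ solves \eqref{eq:frozen} for the realized flow $\mu^N$, so that $|X^{\theta',i}-X^i|\le C\delta_j$ by \eqref{eq:gronwall}. We average \eqref{eq:decomp} for $\theta'$ over the particles. Using \eqref{eq:grid} and the bound on $\bar\Lc$, we obtain
$$
\br{u^{\theta'}_0,m_\xx}\le\bar I+\bb{f',\mu^N}+\br{g',\mu^N_T}+\Rc+C\delta_j.
$$
By Lemma \ref{lem:stab} on the left, and by \eqref{eq:Mj} applied to $(f-f')/(2A)$ on the right, replacing $(f',g')$ by $(f,g)$ changes each side by $O(\delta_j)$. Hence the supremum in Proposition \ref{prop:dual}, for $\mu=\mu^N$, is at most $\bar I+\Rc+C\delta_j$. This proves \eqref{eq:pathwise}.
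\end{proof}

\section{Back to the continuous time problem}\label{sec:cont}

We now let the mesh of the grid vanish. We then prove the opposite inequality by the usual sampling argument, and verify that the rates are optimal.

\subsection{Removing the grid}

\begin{proposition}\label{prop:lower}
For every particle control $\zeta$, $\E[\Phi(\mu^N)]\le J^N(\zeta)+Cr_N$.
\end{proposition}

\begin{proof}
1. We first show that $\Phi\le\Phi_h+C\sqrt h$. By \eqref{eq:B}, only grid controls $a_k=(y_k,\alpha_k)$ with $\E[\Lc]\le C$ matter in $\Phi_h$. Let $X^h$ be the state of such a control. Set $\xi_t:=\sum_{t_k\le t}y_k$ and $\alpha_t:=\alpha_k$ on $[t_k,t_{k+1})$, and let $X$ be the corresponding solution of \eqref{eq:MV}. By subadditivity, $\Var(\xi)\le\sum_k\ell(y_k)$. The two displacements differ by at most $\sqrt h$, so that $|X-X^h|\le C\sqrt h$. For $s\in[t_k,t_{k+1})$,
$$
|X_s-X^h_{t_k-}-y_k|\le C\sqrt h+|\sigma(W_s-W_{t_k})|.
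$$
The last term is independent of $a_k$. By \eqref{ass:Lambda},
$$
\E\int_{t_k}^{t_{k+1}}\Lambda(X_s,\alpha_k)ds\le h\E[\Lambda(X^h_{t_k-}+y_k,\alpha_k)]+C\sqrt h\,\E[\lambda(a_k)].
$$
Summing over $k$ proves the claim.

2. If two particle systems \eqref{eq:particles} differ only through their displacements, Gronwall's Lemma gives
\begin{equation}\label{eq:L1}
\max_i\sup_{t\le T}\big|(X^i_t-\Xi^i_t)-(\tilde X^i_t-\tilde\Xi^i_t)\big|\le C\max_i\int_0^T|\Xi^i_t-\tilde\Xi^i_t|dt.
\end{equation}
Replace $\alpha^i$ by $\alpha^i\mathbf 1_{\{|\alpha^i|\le l\}}$ and let $l\to\infty$. By \eqref{eq:L1}, the states converge uniformly a.s. Since $\Lambda(\cdot,0)=0$ and $\Lambda(\cdot,\alpha)\le C(1+\Lambda(0,\alpha))$, the costs converge by dominated convergence. We can thus assume that the $\alpha^i$ are bounded.

3. For each particle, we define a grid control by $y_0:=\xi_0$, $y_k:=\xi_{t_k}-\xi_{t_{k-1}}$ for $k\ge1$, $\bar\alpha_0:=\bar\alpha_n:=0$, and $\bar\alpha_k:=h^{-1}\int_{t_{k-1}}^{t_k}\alpha_sds$ for $0<k<n$. It is admissible for $h$ small, by Jensen's inequality. Its displacement equals $\Xi_{t_k}$ on $[t_k,t_{k+1})$, and its terminal value tends to $\Xi_T$. By \eqref{eq:L1}, its state $X^h$ converges a.s.\ to $X$ at time $T$ and at every continuity point of $X$. The empirical flows therefore satisfy $\E[\dd(\mu^{N,h},\mu^N)]\to0$.

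Moreover, $\sum_k\ell(y_k)\le\Var(\xi)$ and
$$
h\Lambda(X^h_{t_k-}+y_k,\bar\alpha_k)\le\int_{t_{k-1}}^{t_k}\Lambda(X^h_{t_k-}+y_k,\alpha_s)ds,\qquad 0<k<n.
$$
For fixed $s\in(0,T)$ and $k$ such that $t_{k-1}<s\le t_k$, we have $X^h_{t_k-}+y_k\to X_s$ by \eqref{eq:L1} and right-continuity. Dominated convergence yields $\limsup_{h\to0}J^N_h\le J^N(\zeta)$. By Step 1 and Proposition \ref{prop:grid},
$$
\E[\Phi(\mu^N)]\le\E[\dd(\mu^{N,h},\mu^N)]+C\sqrt h+J^N_h+Cr_N,
$$
and we let $h\to0$.
\end{proof}

\subsection{Sampling a mean field control}

\begin{proposition}\label{prop:upper}
$V^N(\xx)\le U(m_\xx)+Cr_N$.
\end{proposition}

\begin{proof}
Let $\zeta$ be a mean field control with $J(\zeta)\le U(m_\xx)+1$, and write $m:=m^\zeta$. On a product space, take independent $(\bar X^i,W^i,\alpha^i,\xi^i)$, distributed as $(X,W,\alpha,\xi)$ conditionally on $X_{0-}=x^i$. The average of their laws is the unconditional law. If $\bar\mu$ is the empirical flow of the $\bar X^i$, each Fourier coefficient of $\bar\mu_t-m_t$ is thus centered, with variance at most $1/N$. Since $|\psi-H_{r_N}\psi|\le Cr_N$ for $\psi\in\Lb_0$, Lemma \ref{lem:fourier} gives $\E[\dd(\bar\mu,m)]\le Cr_N$.

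Use the controls $(\alpha^i,\xi^i)$ in \eqref{eq:particles}. By Gronwall's Lemma, $\max_i\sup_t|X^i_t-\bar X^i_t|\le C\|\bar\mu-m\|$. With $I^i:=\int_0^T(1+\Lambda(0,\alpha^i_t))dt$, we deduce that
$$
V^N(\xx)\le J(\zeta)+Cr_N+\frac CN\sum_i\E\big[I^i\,\|\bar\mu-m\|\big].
$$
Replacing $\bar X^i$ by a constant path changes $\|\bar\mu-m\|$ by at most $C/N$, and makes it independent of $I^i$. Hence $\E[I^i\|\bar\mu-m\|]\le Cr_N\E[I^i]$. Finally, $\frac1N\sum_i\E[I^i]\le C$ because $J(\zeta)\le C$. We conclude by taking the infimum over $\zeta$.
\end{proof}

\subsection{Optimality of the rates}\label{sec:sharp}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $\bar\mu$ be the empirical measure of the points $\sigma W^i_T$. For any particle control, $\frac1N\sum_i|\xi^i_T|\ge\Wc(\bar\mu,\mu^N_T)$, and $\Var(\xi^i)\ge\ell(\xi^i_T)$. We also recall that a measure with $N$ atoms lies at distance at least $c_\circ N^{-1/d}$ from a given measure with bounded density. Indeed, for $c_\circ$ small, the balls of radius $2c_\circ N^{-1/d}$ around the atoms carry at most half of its mass.

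(a) A single jump at time $T$, along an optimal coupling, gives $U(m_\xx)\le\Wc(\bar m,\Leb)$. By the triangle inequality and the convexity of $\Wc(\cdot,\Leb)$,
$$
J^N\ge\E\big[\Wc(\bar\mu,\Leb)+\Wc(\mu^N_T,\Leb)\big]\ge\Wc(\bar m,\Leb)+c_\circ N^{-1/d}.
$$

(b) Here $U(m_\xx)=0$, while $J^N\ge L^{-1}\E[\Wc(\bar\mu,\bar m)]$ by \eqref{ass:ell} and the triangle inequality. The measure $\bar m$ has a smooth positive density, which settles the case $d\ge3$. For $d=1$, we apply the central limit theorem to one non-constant Lipschitz test function. For $d=2$, the Ajtai--Koml\'os--Tusn\'ady theorem bounds the expected distance between $\Leb$ and the empirical measure of $N$ independent uniform points from below by a multiple of $N^{-1/2}\sqrt{\log N}$; see \cite{AKT}, and \cite{AST} for the torus. This transfers to $\bar m$, which is the image of $\Leb$ by a diffeomorphism of $\T^2$, see \cite{Mo}.
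\end{proof}

\section{Extensions and limitations}\label{sec:ext}

\subsection{General prices on a grid}

Section \ref{sec:dual} uses no property of the actions other than \eqref{eq:grid}. Proposition \ref{prop:grid} therefore holds for arbitrary measurable action spaces, and for displacements and prices that depend on the date, provided that \eqref{eq:grid} holds uniformly. This includes non-convex and state-dependent impulse costs. The constant does not depend on the number of dates.

\subsection{Regular controls}

If the singular control is switched off, Theorem \ref{thm:main} applies to the classical problem. Its constant involves neither a bound on the velocities nor any strict convexity of $\Lambda$. It also covers degenerate noise, a case left open in \cite{Mu}. For uniformly convex Hamiltonians, non-degenerate noise and $d\le2$, the bounds of \cite{Mu} are sharper than ours.

\subsection{What is not settled}

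Two gaps remain in our setting. If $d=2$ and $\sigma$ is invertible, the upper and lower bounds differ by a factor $\sqrt{\log N}$. If $d\ge2$ and $\sigma$ has rank one, the upper bound is $N^{-2/(2d+1)}$, against the lower bound $N^{-1/d}$.

Our proof does not cover a common noise. The mean field control provided by Proposition \ref{prop:dual} depends on the whole realized flow, and would anticipate that noise. Nor does it cover prices that depend on the current law, as in \cite{DH}. These would require closeness of the flows at the intervention times, whereas $\|\cdot\|$ is an average over time.

\appendix
\section{Auxiliary results}

The three lemmas below do not involve the control problem. The first one is the smoothing argument of \cite{BL}.

\begin{lemma}\label{lem:fourier}
Let $Z$ be a random distribution on $\T^d$ whose Fourier coefficients satisfy $\hat Z(0)=0$ and $\E|\hat Z(q)|^2\le1/N$. Set
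$$
|Z|_*^2:=\sum_{q\ne0}\frac{e^{-4\pi^2r_N^2|q|^2}}{4\pi^2|q|^2}|\hat Z(q)|^2.
$$
Then $\E|Z|_*\le Cr_N$, and $|\br{H_{r_N}\psi,Z}|\le\mathrm{Lip}(\psi)|Z|_*$ for every Lipschitz function $\psi$.
\end{lemma}

\begin{proof}
The second assertion follows from the Cauchy--Schwarz inequality and $\|\nabla\psi\|_{L^2}\le\mathrm{Lip}(\psi)$. Next, $N\E|Z|_*^2$ is at most $C$ if $d=1$, $C\log(1+N)$ if $d=2$, and $Cr_N^{2-d}$ if $d\ge3$. Since $p\ge d$, this gives $\E|Z|_*^2\le Cr_N^2$ in each case.
\end{proof}

The second lemma is the only place where the rank of $\sigma$ matters.

\begin{lemma}\label{lem:approx}
For each $j\ge0$, there are linear maps $S_j$ and $\Pi_j$ of rank at most $C2^{pj}$, acting on bounded Borel functions on $\T^d$ and on $[0,T]\times\T^d$ respectively, such that for all $g\in\Lb_0$ and $f\in\Lb$
$$
\sup|g-S_jg|\le C2^{-j},\qquad \Pi_jf\in C\Lb,\qquad \|f-\Pi_jf\|_\sharp\le C2^{-j}.
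$$
\end{lemma}

\begin{proof}
1. Set $\delta:=2^{-j}$. Let $\varrho$ be a real Schwartz function on $\R^d$ whose Fourier transform is supported in the unit ball and equals $1$ near $0$. Define
$$
S_j\psi(x):=\int\psi(x+\delta z)\varrho(z)dz,\qquad Q\psi(x):=\int\psi(x+\sqrt\delta\,\sigma z)\varrho(z)dz.
$$
Cut $[0,T]$ into $2^j$ equal intervals. Let $E$ be the orthogonal projection in $L^2(0,T)$ onto the functions that are affine on each interval. These three operators are bounded for the uniform norm, uniformly in $j$. They preserve the property of having zero mean in $x$, and they commute with each other and with translations in $x$. Hence $\Pi_j:=EQS_j$ maps $\Lb$ into $C\Lb$.

The range of $S_j$ involves only frequencies $q\in\Z^d$ with $|q|\le1/\delta$, and $|g-S_jg|\le C\delta$. The range of $QS_j$ involves only those which also satisfy $|\sigma^\top q|\le\delta^{-1/2}$. Comparing volumes, there are at most $C\delta^{-d+(\operatorname{rank}\sigma)/2}$ of them. Since $E$ has rank $2/\delta$, the bounds on the ranks follow.

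2. We have $f-\Pi_jf=(f-S_jf)+(1-EQ)S_jf$, in which the first term is $O(\delta)$ and the second is regular. It remains to prove that
\begin{equation}\label{eq:wbound}
\sup\big|w[(1-EQ)\phi]\big|\le C\delta\qquad\text{whenever }\phi\text{ is regular and }|\phi|\le1,
\end{equation}
and to apply this to multiples of $S_jf$ and of its first $x$-derivatives. We write $1-EQ=(1-Q)+Q(1-E)$.

Let $\varphi_s$ be the density of $W_s$, let $\tilde\varrho:=\delta^{-d/2}\varrho(\cdot/\sqrt\delta)$, and let $\Ac$ be the generator of $(P_s)$. The operators $P_s(1-Q)$ and $\Ac^lP_sQ$ integrate $\psi(x+\sigma z)$ against the kernels $\varphi_s-\varphi_s*\tilde\varrho$ and $(\frac12\Delta)^l(\varphi_s*\tilde\varrho)$. The moments of $\varrho$ of orders $1$ to $3$ vanish. Using Taylor's formula for the first kernel, and differentiating either factor of the second, we obtain the operator bounds for the uniform norm
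$$
\|P_s(1-Q)\|\le C\min(1,\delta^2s^{-2}),\qquad \|\Ac^lP_sQ\|\le C(s+\delta)^{-l},\quad l=0,1,2.
$$
Integrating the first bound in $s$ gives $|w[(1-Q)\phi]|\le C\delta$.

Next, set $\phi^1_t:=\int_0^t((1-E)\phi)_sds$ and $\phi^2_t:=\int_0^t\phi^1_sds$. By the definition of $E$, both vanish at the endpoints of the $2^j$ intervals. Thus $|\phi^1|\le C\delta$ and $|\phi^2|\le C\delta^2$. Two integrations by parts give
$$
w[Q(1-E)\phi]_t=-Q\phi^1_t+\Ac Q\phi^2_t+\int_t^T\Ac^2P_{s-t}Q\phi^2_sds.
$$
Each term is $O(\delta)$, which proves \eqref{eq:wbound}.
\end{proof}

The last lemma is the classical passage from linear approximation to metric entropy, see \cite{Lo}.

\begin{lemma}\label{lem:entropy}
Let $\mathcal B$ be a subset of a seminormed space, and let $j\ge0$. Assume that the elements of $\mathcal B$ have seminorm at most $C$ and that, for each $0\le i\le j$, they lie within $C2^{-i}$ of a subspace $E_i$ of dimension at most $C2^{pi}$. Then $\mathcal B$ contains a $C'2^{-j}$-net with at most $\exp(C'2^{pj})$ points, where $C'$ depends only on $C$ and $p$.
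\end{lemma}

\begin{proof}
Given $\beta\in\mathcal B$, choose $\beta_i\in E_i$ within $C2^{-i}$ of $\beta$, and set $\beta_{-1}:=0$, $E_{-1}:=\{0\}$. Then $\beta_i-\beta_{i-1}$ lies in the ball of radius $3C2^{-i}$ of $E_i+E_{i-1}$. By the volume bound, this ball has a $2^{i-2j}$-net whose cardinality has logarithm at most $C'2^{pi}(1+j-i)$. Sums of one point from each of these nets approximate $\mathcal B$ within $(C+2)2^{-j}$. Their number has logarithm at most $C'\sum_{i\le j}2^{pi}(1+j-i)$, which is of order $2^{pj}$. Doubling the radius, we can take the centers in $\mathcal B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKT} M. Ajtai, J. Koml\'os and G. Tusn\'ady. On optimal matchings. \emph{Combinatorica} 4, 1984.

\bibitem{ACF} A. Amato, F. Cannerozzi and G. Ferrari. On mean-field singular stochastic control problems. arXiv:2607.26808.

\bibitem{AST} L. Ambrosio, F. Stra and D. Trevisan. A PDE approach to a 2-dimensional matching problem. \emph{Probab. Theory Related Fields} 173, 2019.

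\bibitem{BL} S. Bobkov and M. Ledoux. A simple Fourier analytic proof of the AKT optimal matching theorem. \emph{Ann. Appl. Probab.} 31, 2021.

\bibitem{BEM} B. Bouchard, R. Elie and L. Moreau. Regularity of BSDEs with a convex constraint on the gains-process. arXiv:1409.5369.

\bibitem{CF} F. Cannerozzi and G. Ferrari. Cooperation, correlation and competition in ergodic $N$-player games and mean-field games of singular controls: a case study. Preprint, 2024.

\bibitem{CGL} H. Cao, X. Guo and J. S. Lee. Approximation of $N$-player stochastic games with singular controls by mean field games. \emph{Numer. Algebra Control Optim.} 13, 2023.

\bibitem{CDJS} P. Cardaliaguet, S. Daudin, J. Jackson and P. E. Souganidis. An algebraic convergence rate for the optimal control of McKean--Vlasov dynamics. \emph{SIAM J. Control Optim.} 61, 2023.

\bibitem{CJS} P. Cardaliaguet, J. Jackson and P. E. Souganidis. Mean field control with stopping. arXiv:2603.21204.

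\bibitem{CDJM} A. Cecchin, S. Daudin, J. Jackson and M. Martini. Quantitative convergence for mean field control with common noise and degenerate idiosyncratic noise. Preprint, 2024.

\bibitem{CNS} S. Christensen, B. A. Neumann and T. Sohr. Competition versus cooperation: a class of solvable mean field impulse control problems. \emph{SIAM J. Control Optim.} 59, 2021.

\bibitem{DDJ} S. Daudin, F. Delarue and J. Jackson. On the optimal rate for the convergence problem in mean field control. \emph{J. Funct. Anal.} 287, 2024.

\bibitem{DH} R. Denkert and U. Horst. Extended mean-field control problems with multi-dimensional singular controls. arXiv:2308.04378.

\bibitem{DPT} M. F. Djete, D. Possama\"i and X. Tan. McKean--Vlasov optimal control: limit theory and equivalence between different formulations. \emph{Math. Oper. Res.} 47, 2022.

\bibitem{Du} R. M. Dudley. The sizes of compact subsets of Hilbert space and continuity of Gaussian processes. \emph{J. Funct. Anal.} 1, 1967.

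\bibitem{EKPPQ} N. El Karoui, C. Kapoudjian, E. Pardoux, S. Peng and M.-C. Quenez. Reflected solutions of backward SDE's, and related obstacle problems for PDE's. \emph{Ann. Probab.} 25, 1997.

\bibitem{Fan} K. Fan. Minimax theorems. \emph{Proc. Nat. Acad. Sci. U.S.A.} 39, 1953.

\bibitem{GPW} X. Guo, H. Pham and X. Wei. It\^o's formula for flows of measures on semimartingales. \emph{Stochastic Process. Appl.} 159, 2023.

\bibitem{La} D. Lacker. Limit theory for controlled McKean--Vlasov dynamics. \emph{SIAM J. Control Optim.} 55, 2017.

\bibitem{LRS} T. Liang, A. Rakhlin and K. Sridharan. Learning with square loss: localization through offset Rademacher complexity. \emph{Conference on Learning Theory}, 2015.

\bibitem{Lo} G. G. Lorentz. Metric entropy and approximation. \emph{Bull. Amer. Math. Soc.} 72, 1966.

\bibitem{Mo} J. Moser. On the volume elements on a manifold. \emph{Trans. Amer. Math. Soc.} 120, 1965.

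\bibitem{Mu} S. Munoz. The optimal rate of convergence in mean field control via recoupled shadow flows. arXiv:2607.11062.

\bibitem{TTZ} M. Talbi, N. Touzi and J. Zhang. From finite population optimal stopping to mean field optimal stopping. \emph{Ann. Appl. Probab.} 34, 2024.

\end{thebibliography}
\end{document}
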